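\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newcommand{\pr}{\partial}
\newcommand{\dom}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]

\title{A short proof of uniqueness in an inverse problem for anisotropic
quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of C\^arstea and Feizmohammadi: in
dimension three or higher, boundary measurements determine the anisotropic
Taylor coefficients of a quasilinear equation in divergence form that
linearizes to the Laplace equation. The essential point is to recover a
3-tensor from its integrals against three harmonic gradients. We do this by
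expanding each Fourier frequency in a basis of three complex null vectors.
This takes a few lines of linear algebra, and replaces the Gaussian
quasi-modes and the stationary phase expansion of the original proof.
\end{abstract}

\section{Introduction}

Fix $n\geq2$ and a bounded, connected, open set $\dom\subset\R^{1+n}$ of class
$C^{1,1}$. We are concerned with the Dirichlet problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\nabla\cdot\cJ(x,u,\nabla u)=0\quad\text{in }\dom,\\[5pt]
u|_{\pr\dom}=f,
\end{array}\right.
\end{equation}
for a real function $u$. One may think of $u$ as the voltage in a body that
does not obey Ohm's law, and of $\cJ$ as the resulting current. What an outside
observer can measure is the Dirichlet-to-Neumann map
\begin{equation}\label{dn}
\Lambda(f)=\nu\cdot\cJ(x,u,\nabla u)|_{\pr\dom},
\end{equation}
with $\nu$ the exterior unit normal. The uniqueness question, which goes back
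to Calder\'on \cite{Ca} in the linear case, is whether $\Lambda$ determines
$\cJ$. Changes of variables that fix the boundary prevent this in general. Here
the linear part of the equation will be the Laplacian, and the unknowns will be
the higher order terms.

The usual approach to such questions is to linearize $\Lambda$, following
Isakov \cite{I}. For linearizations of higher order in the elliptic setting see
\cite{FO}, \cite{LLLS}. Anisotropic terms quadratic in the gradient were
considered by Kang and Nakamura \cite{KN}. Uniqueness for terms of every order
is due to C\^arstea and Feizmohammadi \cite{CF}, who treat a system in
\cite{CF2}. For Riemannian manifolds and local data see the recent work of Lin
\cite{L}. Our purpose is to give a short and complete proof of the result of
\cite{CF}.

\subsection{Assumptions and notation}

Coordinates are numbered from $0$ to $n$, a colon stands for contraction of
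tensors, and the dot product is extended bilinearly to $\C^{1+n}$. We abbreviate
the $L^2(\dom)$ norm to $\|\cdot\|$. For some $N\geq2$, let
\begin{equation}\label{cond-1}
\cJ(x,s,p)=p+\sum_{k=2}^N J_k(x):p^{\otimes k}+\cR(x,s,p).
\end{equation}
The coefficients $J_{k;i_1\cdots i_k}$ of $J_k$ take values in $\R^{1+n}$ and are
symmetric in $i_1,\ldots,i_k$. The remainder $\cR$ is locally Lipschitz. For
some constant $L$ we require
\begin{equation}\label{cond-2}
\begin{gathered}
\|J_{k;i_1\cdots i_k}\|_{W^{1,\infty}(\dom)}\leq L,\\
|D_x\cR|+|\pr_s\cR|\leq L|p|^{N+1},\qquad |D_p\cR|\leq L|p|^N.
\end{gathered}
\end{equation}
In \cite{CF} it is also assumed that the coefficients are in $C_0^\infty(\dom)$
and that certain second derivatives of $\cR$ obey similar bounds. We will not
need this.

By \eqref{cond-2}, $\cR(x,s,0)$ is a constant vector. Subtracting it leaves
\eqref{eq} unchanged and replaces $\Lambda(f)$ by $\Lambda(f)-\Lambda(0)$. We
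therefore take it to be zero, so that $|\cR|\leq L|p|^{N+1}$.

Write $Q(v)=\cJ(x,v,\nabla v)-\nabla v$ for the nonlinear part of the current,
and $M$ for constants that may change from line to line. Suppose that
$|\nabla v|,|\nabla\tilde v|\leq r\leq1$ in $\dom$ and that
$v-\tilde v\in H^1_0(\dom)$. Then \eqref{cond-1}, \eqref{cond-2} and Poincar\'e's
inequality give
\begin{equation}\label{Q}
\|Q(v)\|\leq Mr^2,\qquad
\|Q(v)-Q(\tilde v)\|\leq Mr\|\nabla(v-\tilde v)\|.
\end{equation}
We will also use the energy estimate, obtained by testing with $z$:
\begin{equation}\label{energy}
z\in H^1_0(\dom),\quad\nabla\cdot(\nabla z+F)=0
\quad\Longrightarrow\quad\|\nabla z\|\leq\|F\|.
\end{equation}

Fix $q>1+n$, so that $W^{2,q}(\dom)\subset C^1(\overline\dom)$, and let
$\|f\|_\pr$ be the norm in the trace space $W^{2-1/q,q}(\pr\dom)$. The next
statement is standard (compare \cite{KN}, \cite{CF}). It gives meaning to
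\eqref{dn} for $\|f\|_\pr<\kappa$.

\begin{prop}\label{forward}
There are $\delta,\kappa,K>0$ such that, whenever $\|f\|_\pr<\kappa$, problem
\eqref{eq} has exactly one solution with $\|u\|_{W^{2,q}}\leq\delta$. This
solution satisfies $\|u\|_{W^{2,q}}\leq K\|f\|_\pr$.
\end{prop}

\begin{proof}
For $g\in L^q(\dom)$, the problem $\Delta u=g$, $u|_{\pr\dom}=f$ has a unique
solution in $W^{2,q}(\dom)$, of norm at most $M(\|f\|_\pr+\|g\|_{L^q})$; see
\cite[Theorem 9.15, Lemma 9.17]{GT}. Let $\|v\|_{W^{2,q}}\leq\delta$, with $\delta$
so small that $r=\|\nabla v\|_{L^\infty}\leq1$. By \eqref{cond-2},
$Q(v)\in W^{1,q}(\dom)$, with derivatives bounded by $M(r^2+r|D^2v|)$. The
solution $Sv$ corresponding to $g=-\nabla\cdot Q(v)$ thus satisfies
\begin{equation}\label{S}
\|Sv\|_{W^{2,q}}\leq M_0\left(\|f\|_\pr+\|v\|_{W^{2,q}}^2\right).
\end{equation}
If $\delta\leq1/(2M_0)$ and $\kappa=\delta/(2M_0)$, the set
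\[
B=\{v\in W^{2,q}(\dom):\ v|_{\pr\dom}=f,\ \|v\|_{W^{2,q}}\leq\delta\}
\]
contains $S0$ and is preserved by $S$. Being weakly compact in $W^{2,q}(\dom)$,
it is complete for the distance $\|\nabla(v-\tilde v)\|$. By \eqref{Q} and
\eqref{energy}, $S$ has Lipschitz constant at most $M\delta$ for this distance.
For small $\delta$ it therefore has a unique fixed point in $B$, and \eqref{S}
gives the estimate with $K=2M_0$.
\end{proof}

\subsection{Results and outline}

We will prove the following, which contains \cite[Theorem 1]{CF}.\footnote{The
range of exponents is printed there as $(n,\infty)$, although the Sobolev
embedding used calls for $q>1+n$. This makes no difference here. We only use
data $\epsilon f$ with $f$ smooth, and the resulting solutions are $O(\epsilon)$
in $W^{2,q'}$ for all $q'\leq q$. So the proof also covers any smaller exponent
for which $\Lambda$ is defined by a unique small solution.}

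\begin{thm}\label{main-thm}
Let $\cJ^{(1)}$ and $\cJ^{(2)}$ be as in \eqref{cond-1}, \eqref{cond-2}. If their
Dirichlet-to-Neumann maps agree on all $f$ with $\|f\|_\pr$ sufficiently small,
then $J_k^{(1)}=J_k^{(2)}$ for $k=2,\ldots,N$.
\end{thm}

In section \ref{sec-main} we reduce this to a statement about harmonic
functions. The reduction follows the plan of \cite{CF}, except that we estimate
the difference of two solutions directly instead of expanding each to order
$N$. The statement we are left with, which contains \cite[Theorem 2]{CF}, is
where the difficulty has been.

\begin{thm}\label{C-thm}
Let $C=(C_{jkl})$ be a compactly supported 3-tensor with entries in
$L^1(\R^{1+n})$, $n\geq2$, and with $C_{jkl}=C_{kjl}$. If
\begin{equation}\label{identity}
\int C:\nabla w_1\otimes\nabla w_2\otimes\nabla w_3\dd x=0
\end{equation}
for all real functions $w_1,w_2,w_3$ harmonic in $\R^{1+n}$, then $C=0$.
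\end{thm}

We know of three earlier treatments of \eqref{identity}. The proof in \cite{CF}
constructs harmonic functions from Gaussian quasi-modes and computes three
orders of a stationary phase expansion. The proof of \cite[Theorem 1.1]{L}
starts from the solution of the linearized anisotropic Calder\'on problem and
then analyzes an overdetermined system for Lie derivatives. It applies to
manifolds and to local data, which our argument does not.

The oldest treatment is in \cite[Section 3]{KN}. There one solution is held
fixed, and the other two are complex geometric optics solutions with a large
parameter. In the arXiv version, which is the one we consulted, this argument
has a gap. Formula (3.13) is derived for frequencies orthogonal to a null vector
$\zeta$, but (3.14) is deduced as if it held for all frequencies. That step fails
for a general symmetric matrix. Indeed, if $X$ is a smooth compactly supported
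vector field, integration by parts shows that
$H_{jl}=\pr_jX_l+\pr_lX_j-\delta_{jl}\nabla\cdot X$ annihilates all pairs of
harmonic gradients, while
$H:\zeta\otimes\zeta=2\zeta\cdot\nabla(\zeta\cdot X)$ need not vanish.

Our proof of Theorem \ref{C-thm} is in section \ref{sec-C}. It uses only linear
functions and the harmonic exponentials of Calder\'on \cite{Ca}. Exponentials
also appear at one step of \cite{CF}, where two of the three are taken equal. We
instead give them three \emph{linearly independent} null directions. They can
then be rescaled so that their product has any prescribed frequency in the span
of these directions, and rescaling does not change the directions of their
gradients. Bases of null vectors play a related role in the interaction of
nonlinear waves; see \cite{KLU}.

\section{Proof of Theorem \ref{main-thm}}\label{sec-main}

We argue by induction. Let $2\leq k\leq N$, assume that $J_l^{(1)}=J_l^{(2)}$ for
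$2\leq l<k$ (an empty assumption if $k=2$), and put $A=J_k^{(1)}-J_k^{(2)}$. We
must show that $A=0$.

\subsection{Small data asymptotics}

Let $w$ be real and harmonic in $\R^{1+n}$. Constants may now depend on $w$. For
small $\epsilon>0$, let $u_j$ be the solution of \eqref{eq} for $\cJ^{(j)}$ with
boundary value $\epsilon w$. By Proposition \ref{forward},
$\nabla u_j=O(\epsilon)$ uniformly in $\dom$. Set
\[
z=u_1-u_2\in H^1_0(\dom),\qquad F=Q^{(1)}(u_1)-Q^{(2)}(u_2),
\]
so that $\nabla\cdot(\nabla z+F)=0$. We split
\[
F=\left[Q^{(1)}(u_1)-Q^{(1)}(u_2)\right]+\left[Q^{(1)}(u_2)-Q^{(2)}(u_2)\right].
\]
By \eqref{Q} and \eqref{energy}, the first bracket has norm at most
$M\epsilon\|\nabla z\|\leq M\epsilon\|F\|$. By the induction hypothesis, the
second is $A:(\nabla u_2)^{\otimes k}+O(\epsilon^{k+1})$, uniformly in $\dom$.
Moreover, \eqref{energy} applied to $u_2-\epsilon w$ gives
$\|\nabla u_2-\epsilon\nabla w\|\leq\|Q^{(2)}(u_2)\|\leq M\epsilon^2$. Hence
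\[
\|F-\epsilon^kA:(\nabla w)^{\otimes k}\|\leq M\epsilon\|F\|+M\epsilon^{k+1}.
\]
This shows first that $\|F\|=O(\epsilon^k)$, and then that
\begin{equation}\label{limit}
\epsilon^{-k}F\to A:(\nabla w)^{\otimes k}
\quad\text{in }L^2(\dom)\text{ as }\epsilon\to0.
\end{equation}

\subsection{The integral identity}

The field $\nabla z+F\in W^{1,q}(\dom)$ is divergence free. Its normal component
on $\pr\dom$ is $\Lambda^{(1)}(\epsilon w)-\Lambda^{(2)}(\epsilon w)=0$. So for $h$
harmonic in $\R^{1+n}$,
\[
\int_\dom\nabla h\cdot F\dd x=-\int_\dom\nabla h\cdot\nabla z\dd x=0,
\]
the last equality holding because $z\in H^1_0(\dom)$. By \eqref{limit} we obtain
\[
\int_\dom\nabla h\cdot\left(A:(\nabla w)^{\otimes k}\right)\dd x=0.
\]
Now take $w=t_1w_1+\cdots+t_kw_k$, with each $w_m$ harmonic, and extract the
coefficient of $t_1\cdots t_k$. The symmetry of $A$ gives
\[
\int_\dom\nabla h\cdot\left(A:\nabla w_1\otimes\cdots\otimes\nabla w_k\right)\dd x=0.
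\]
Fix indices $i_3,\ldots,i_k$ and let $w_m=x_{i_m}$ for $3\leq m\leq k$. What remains
is \eqref{identity} for the functions $w_1,w_2,h$, where $C_{i_1i_2l}$ is the
$l$-th component of $A_{i_1\cdots i_k}$, extended by zero outside $\dom$. By
Theorem \ref{C-thm} all these components vanish. Thus $A=0$, and the induction
is complete.\qed

\section{Proof of Theorem \ref{C-thm}}\label{sec-C}

\subsection{Construction of harmonic functions}

Since \eqref{identity} is trilinear, it also holds for complex valued harmonic
functions. Let $\zeta\in\C^{1+n}$ be null, that is $\zeta\cdot\zeta=0$, and let
$t\in\C$. Then
\begin{equation}\label{gradient}
e^{it\zeta\cdot x}\,\zeta
\end{equation}
is the gradient of a harmonic function, namely of $e^{it\zeta\cdot x}/(it)$ if
$t\neq0$ and of $\zeta\cdot x$ if $t=0$.

\subsection{$C$ vanishes}

Fix $\xi\in\R^{1+n}$, and regard the Fourier transform of $C$ at $\xi$ as a
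trilinear form on $\C^{1+n}$:
\[
T(a,b,c)=\int e^{i\xi\cdot x}\,C(x):a\otimes b\otimes c\dd x.
\]
Let $a,b\in\R^{1+n}$. As $1+n\geq3$, there are three real orthonormal vectors
$e_0,e_1,e_2$ whose complex span $W$ contains $\xi$, $a$ and $b$. The set
\[
Z=\{\,ie_0+\cos\theta\,e_1+\sin\theta\,e_2:\ 0\leq\theta<2\pi\,\}
\]
consists of null vectors. \emph{Any three distinct elements of $Z$ form a basis
of $W$}: their determinant is nonzero because three distinct points of a circle
are never collinear.

Given distinct $\zeta_1,\zeta_2,\zeta_3\in Z$, we may therefore write
\[
\xi=t_1\zeta_1+t_2\zeta_2+t_3\zeta_3,\qquad t_j\in\C.
\]
With $\nabla w_j=e^{it_j\zeta_j\cdot x}\zeta_j$ as in \eqref{gradient}, identity
\eqref{identity} reads
\[
T(\zeta_1,\zeta_2,\zeta_3)=0.
\]
Choose three disjoint three-element subsets of $Z$, and let $\zeta_j$ run through
the $j$-th one. Each argument of $T$ then runs through a basis of $W$, so
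\begin{equation}\label{vanish}
T=0\quad\text{on }W\times W\times W.
\end{equation}
In particular $T(a,a,b)=0$. Since $a,b\in\R^{1+n}$ were arbitrary and $T$ is
symmetric in its first two arguments, polarization gives $T=0$. The Fourier
transform of $C$ thus vanishes at every $\xi$, and $C=0$.\qed

\subsection{The role of the symmetry assumption}

Both theorems are now proved. The symmetry of $C$ was not used before
\eqref{vanish}, so the same argument shows what happens without it.

\begin{prop}
Let $n\geq2$, and let $C$ be any compactly supported 3-tensor with entries in
$L^1(\R^{1+n})$. Then \eqref{identity} holds for all harmonic $w_1,w_2,w_3$ if and
only if $C$ is totally antisymmetric and $\sum_j\pr_jC_{jkl}=0$, as distributions
on $\R^{1+n}$, for all $k,l$.
\end{prop}

\begin{proof}
If \eqref{identity} holds, then \eqref{vanish} gives
$T(a,a,b)=T(a,b,b)=T(\xi,a,b)=0$ for all real $\xi,a,b$. These are the stated
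conditions, written for the Fourier transform. Conversely, antisymmetry makes
the integrand in \eqref{identity} equal to
$\sum_{j,k,l}C_{jkl}\,\pr_j(w_1\,\pr_kw_2\,\pr_lw_3)$, whose integral is zero by
the divergence condition.
\end{proof}

In \cite[Theorem 2]{CF2} (numbering of the arXiv version) it is stated that
\eqref{identity} forces $C=0$ with no symmetry assumption. When $1+n=3$ this
conclusion follows from \eqref{vanish}, since then $W=\C^3$. When $1+n\geq4$ it
does not hold. Let $\varepsilon_{jklm}$ be the alternating symbol on
$\{0,1,2,3\}$, extended by zero to other indices, and let
$0\neq\phi\in C_0^\infty(\R^{1+n})$. Then
$C_{jkl}=\sum_m\varepsilon_{jklm}\pr_m\phi$ is nonzero, totally antisymmetric and
divergence free.

\end{document}
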